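\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\A}{\mathcal A}
\newcommand{\pr}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\gd}{\delta}
\newcommand{\gc}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\nin}{\noindent}
\newcommand{\mn}{\medskip\noindent}

\title[Balance vs.\ width for antimatroids]{Balance vs.\ width for antimatroids,
and the failure of the antimatroid 1/3-2/3 Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eppstein conjectured that every antimatroid with more than one basic word has
elements $x,y$ such that each precedes the other in at least a third of the
basic words. We show that this is false, and stays false when $1/3$ is replaced
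by any positive constant: for antimatroids with $n$ elements, the best possible
guarantee has order $\log\log n/\log n$. If at most $w$ elements are ever
available at the same time, then the best guarantee is at least $1/(w+1)$ and
less than $1/w$; so the conjecture holds for $w=2$ and fails for every $w\ge 3$.
The lower bounds adapt an idea of Aires and Kahn, that an element with no
balanced partner is pinned to a single position, and the examples are built to
meet the restrictions that these arguments reveal.
\end{abstract}

\maketitle

\section{Introduction}

This paper proves Theorems~\ref{Tsize} and \ref{Twidth}, each of which refutes a
conjecture of Eppstein and says what should replace it. We begin with the
conjecture and the poset results behind it. Conventions are collected at the
close of the section.

An \emph{antimatroid} on a finite set $V$ is a family $\A$ of subsets of $V$,
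called \emph{feasible}, that contains $V$, is closed under unions, and is such
that each nonempty $S\in\A$ has an element $x$ with $S-x\in\A$ (see
\cite{KLS}). A \emph{basic word} is an ordering of $V$ all of whose initial
segments are feasible, and $\A$ is a \emph{chain} if it has only one basic word.
For example, the ideals of a poset form an antimatroid whose basic words are the
linear extensions. Writing $\prec$ for precedence in a uniformly random basic
word, we define the \emph{balance} of $\A$ to be
\[
\gd(\A)=\max_{x\ne y}\,\min\{\pr(x\prec y),\pr(y\prec x)\}.
\]

The 1/3-2/3 Conjecture \cite{Kis,Lin} asserts that $\gd\ge 1/3$ for posets
other than chains. Eppstein \cite{Epp} proposed that this has nothing to do with
closure under intersections:

\begin{conj}\label{CE}
Every antimatroid $\A$ that is not a chain has $\gd(\A)\ge 1/3$.
\end{conj}

\nin
The evidence in \cite{Epp} (see also its erratum) covers antimatroids of convex
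dimension two, those of height two, several classes defined by graphs, and all
antimatroids with at most six elements. We know of no later progress, and in
particular of no positive lower bound valid for all antimatroids.

For posets such a bound, $3/11$, is due to Kahn and Saks \cite{KS}. It was raised
to $(5-\sqrt5)/10$ by Brightwell, Felsner and Trotter \cite{BFT}, and recently a
little further by Aires, Chan, Pak and Panova \cite{ACPP}. Aires \cite{Aires}
has also proved that $\gd\to1/2$ as the width grows. The main application of the
Kahn--Saks bound is that an unknown linear extension, out of $N$ possible ones,
can be found with $O(\log N)$ comparisons, and Berendsohn \cite{Ber} has shown
that this application does extend to antimatroids. The bound itself does not:

\begin{thm}\label{Tsize}
The minimum of $\gd(\A)$ over $n$-element antimatroids other than chains is
\[
\Theta\left(\frac{\log\log n}{\log n}\right).
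\]
\end{thm}

We can also say where the conjecture starts to fail. For $S\in\A$, let
\[
\Gamma(S)=\{x\in V\sm S: S\cup\{x\}\in\A\}
\]
be the set of elements \emph{available} at $S$, and call
$w(\A)=\max_{S\in\A}|\Gamma(S)|$ the \emph{width} of $\A$. For a poset this is
the usual width. Let $\beta_w$ be the infimum of $\gd(\A)$ over antimatroids of
width at most $w$ that are not chains.

\begin{thm}\label{Twidth}
For every $w\ge2$,
\[
\frac1{w+1}\ \le\ \beta_w\ \le\ \frac1{w+2^{2-w}}.
\]
In particular $\beta_2=1/3$ and $\beta_3\le 2/7$.
\end{thm}

A second generalization of poset width, the one used in \cite{Epp}, is the
\emph{convex dimension} $d(\A)$ \cite{ES}. This is the least number of orderings
of $V$ whose initial segments generate $\A$ under unions. One always has
$w(\A)\le d(\A)$, and the gap can be large: the sets obtained by deleting at most
one element from an initial segment of $\{1,\ldots,n\}$ form an antimatroid with
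$w=2$ and $d\ge n-1$. So the case $w=2$ of Theorem~\ref{Twidth} extends
Eppstein's theorem for $d=2$, which in turn extends Linial's \cite{Lin} for
posets of width two. The examples behind Theorem~\ref{Tsize} have small convex
dimension:

\begin{thm}\label{Tdim}
For all integers $k\ge3$ and $M\ge 8k^4$ there is an antimatroid $\A$, not a
chain, with $M^{O(k)}$ elements, $d(\A)\le k$ and
\[
\gd(\A)\le 2/k+O(k^4/M).
\]
The implied constants are absolute.
\end{thm}

\nin
Thus the least balance in convex dimension at most $d$ (as an infimum) lies
between $1/(d+1)$ and $2/d$, and Conjecture~\ref{CE} fails in convex dimension at
most $7$. We do not know whether it holds for $3\le d\le6$, nor the exact value
of $\beta_w$ for $w\ge3$. None of our examples is a poset.

The lower bounds are contained in the next statement.

\begin{thm}\label{Tlower}
Let $\A$ be an $n$-element antimatroid that is not a chain, and $\gd=\gd(\A)$.

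\nin
{\rm (a)} $\gd\ge 1/(w(\A)+1)$.

\nin
{\rm (b)} If $\gd\le1/8$, then $n\ge\lfloor 1/(4\gd)\rfloor^{1/(12\gd)}$.
\end{thm}

\nin
Part (b) gives the lower bound in Theorem~\ref{Tsize}. For the upper bound, apply
Theorem~\ref{Tdim} with $M=8k^5$ and $k=\lfloor c\log n/\log\log n\rfloor$, where
$c$ is a small constant. Then bring the size up to $n$ by appending a fixed
string of new elements to every basic word.

Our starting point is an idea of Aires and Kahn \cite[Theorem~2.6]{AK2}. If an
element $x$ of a poset has no balanced partner, then the other elements split
into those that usually precede $x$ and those that usually follow it. When the
width is bounded, only boundedly many comparisons are needed to certify that $x$
sits exactly at this cut, so $x$ is ``pinned'' there with substantial
probability. Hence an element that cannot be pinned, say because its position has
large variance, has a balanced partner. Aires and Kahn combine the comparisons
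using Shepp's XYZ Inequality \cite{She}. Here we have only a union bound, and
width controls only the upper side of the cut, but for a suitable $x$ this is
enough (Lemma~\ref{Lpin}). Theorem~\ref{Twidth} says that the union bound loses
almost nothing. Its examples also have elements of arbitrarily large variance, so
the implication from variance to balance in \cite[Theorem~1.5]{AK2} fails for
antimatroids of width three.

\mn
\textbf{Outline:}
Section~\ref{SPin} develops the pinning argument and proves
Theorem~\ref{Tlower}. Section~\ref{SKeys} explains how that proof suggests a
construction, and proves Theorem~\ref{Tdim}. Section~\ref{SWidth} gives a variant
that yields the upper bound in Theorem~\ref{Twidth}.

\mn
\textbf{Usage}

We also call elements \emph{letters}, and think of a basic word as written from
left to right, a letter being \emph{used} once it has been written. Closure under
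unions says that an available letter stays available until it is used:
\begin{equation}\label{mono}
\Gamma(S)\sm T\sub\Gamma(T)\quad\mbox{for all feasible $S\sub T$.}
\end{equation}
Conversely, suppose each letter is given a \emph{rule}, meaning a condition on
the set of used letters that is preserved when this set grows. The sets that can
be built one letter at a time in accordance with the rules form an antimatroid,
provided $V$ is among them, and an unused letter is then available exactly when
its rule is satisfied.

An ordering $u$ of $V$ \emph{offers} its first unused letter. In the antimatroid
\emph{generated} by $u_1,\ldots,u_k$, a letter is available when some $u_t$
offers it; this antimatroid has convex dimension at most $k$. We write $[n]$ for
$\{1,\ldots,n\}$ and identify a string with its set of letters when convenient.

\section{Pinning and Balance}\label{SPin}

In this section $\A$ is not a chain, so $w(\A)\ge2$ and $\gd=\gd(\A)>0$. For
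Theorem~\ref{Tlower} we may assume $\gd<1/3$. As observed in \cite{Epp}, the
relation ``$\pr(x\prec y)>2/3$'' is then a linear order: if it holds for $(x,y)$
and $(y,z)$, then $\pr(x\prec z)$ exceeds $1/3$, and hence $2/3$. So we may write
$V=\{v_1,\ldots,v_n\}$ with
\begin{equation}\label{major}
\pr(v_j\prec v_i)\le\gd\quad\mbox{whenever $i<j$.}
\end{equation}
Let $V_i=\{v_1,\ldots,v_i\}$, and let $p_i$ be the probability that the random
word begins with $v_1\cdots v_i$ (so $p_0=1$). Call $i$ \emph{rigid} if the
feasible subsets of $V_i$ are precisely $V_0,\ldots,V_i$. Our counterpart of
\cite[Theorem~2.6]{AK2} is the following.

\begin{lemma}\label{Lpin}
If $i\in[n]$ and $i-1$ is rigid, then $p_i\ge 1-|\Gamma(V_{i-1})|\,\gd$.
\end{lemma}

\begin{proof}
Set $\Gamma=\Gamma(V_{i-1})$, and let $y$ be the first letter of the random word
outside $V_{i-1}$. By \eqref{mono}, $y\in\Gamma$. If $y\ne v_i$ then
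$y\prec v_i$, so \eqref{major} gives
\[
\pr(y\ne v_i)\le|\Gamma\sm\{v_i\}|\,\gd .
\]
If $v_i\notin\Gamma$, this reads $1\le|\Gamma|\gd$ and there is nothing more to
prove. Otherwise, with probability at least $1-(|\Gamma|-1)\gd-\gd$ we have both
$y=v_i$ and (if $i>1$) $v_{i-1}\prec v_i$. The letters before $v_i$ then form a
feasible subset of $V_{i-1}$ containing $v_{i-1}$, and by rigidity they are
$v_1,\ldots,v_{i-1}$ in this order.
\end{proof}

We next need a letter that cannot be pinned. Since $0$ is rigid and $n$ is not,
there is a least nonrigid index, say $m$. The exchange in the next proof is as in
\cite{Lin}.

\begin{lemma}\label{Lswap}
$p_m\le\gd$.
\end{lemma}

\begin{proof}
We may assume $V_m$ is feasible, since otherwise $p_m=0$. There is then a
feasible $S\sub V_m$ other than $V_0,\ldots,V_m$, and $v_m\in S$ because $m-1$ is
rigid. When $S$ is built one letter at a time, $v_m$ is added to some $V_j$, and
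$j\le m-2$ because $S\ne V_m$. Thus $v_m\in\Gamma(V_{m-2})$. Exchanging $v_{m-1}$
and $v_m$ therefore maps the basic words beginning with $v_1\cdots v_m$
injectively to basic words with $v_m\prec v_{m-1}$.
\end{proof}

The two lemmas give $\gd\ge p_m\ge1-w(\A)\gd$, which is
Theorem~\ref{Tlower}(a).

For (b) we read Lemma~\ref{Lpin} in the other direction, as saying that many
letters must be available together. We then show that their positions grow
geometrically, which cannot go on for long. (Compare the treatment of slopes in
\cite[Section~4]{AK2}, and of initial elements in \cite{Epp}.)

\begin{proof}[Proof of Theorem~\ref{Tlower}(b)]
Let $i$ be least with $p_i\le1/2$, and set $\eta=2\gd\le 1/4$. By
Lemma~\ref{Lswap} we have $i\le m$, so Lemma~\ref{Lpin} gives
\[
g:=|\Gamma(V_{i-1})|\ge1/\eta .
\]
Let $y_1,\ldots,y_g$ be the members of $\Gamma(V_{i-1})$, listed in the order
they have in $v_1,\ldots,v_n$. For the rest of the proof we condition on the word
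beginning with $v_1\cdots v_{i-1}$, and write $f(x)\in[n]$ for the position of
$x$ among the remaining letters. Since $p_{i-1}>1/2$, we now have
$\pr(y_{j+1}\prec y_j)\le\eta$.

Fix $j<g$, and let $x=y_j$, $y=y_{j+1}$ and $K=\lfloor1/(2\eta)\rfloor$. We claim
that
\begin{equation}\label{spread}
\pr(f(y)\le Kf(x))\le K\,\pr(y\prec x)\le1/2 .
\end{equation}
To see this, fix the order of the remaining letters other than $y$, and let $x$
have position $h$ among them. By \eqref{mono}, $y$ can always be moved to the
left, so $f(y)$ is now uniform on some interval $[R]$. We have $y\prec x$ exactly
when $f(y)\le h$, and $f(y)\le Kf(x)$ exactly when $f(y)\le Kh$. This gives
\eqref{spread}.

The quantity $\log(f(y)/f(x))$ is positive when $x\prec y$ and is always at least
$-\log n$. So \eqref{spread} implies
\[
\E\log f(y_{j+1})-\E\log f(y_j)\ge\tfrac12\log K-\eta\log n .
\]
The left sides sum to at most $\log n$, and $g-1\ge1/(2\eta)$. Hence
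$\frac12\log K\le3\eta\log n$, which is the desired bound.
\end{proof}

\section{Keys and Locks}\label{SKeys}

Before proving Theorem~\ref{Tdim} we describe the plan informally.
Section~\ref{SPin} tells us to provide many letters, here called \emph{keys},
that are available together and typically appear on very different scales.
Geometrically spaced deadlines will arrange this, as in the poset examples of
Koml\'os \cite{Kom} and of Aires and Kahn \cite{AK1}. But a key is then far from
pinned, and the reasoning of \cite{AK2} suggests that it will be balanced with
some letter in the stretch where it usually falls. We avoid this by having $k$
equally likely \emph{modes}, which fill that stretch with different letters.

For arbitrary sets of orderings, it is easy to get small balance by letting
different orderings invert different pairs \cite{Epp}. In an antimatroid the
modes can be interleaved, and one expects the interleavings to be far more
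numerous than the words we want. So each mode gets its own \emph{locks}, letters
that it can do without but that all the other modes need. A long final string
makes it overwhelmingly likely that one set of locks is postponed, and while
these locks are unused only one mode can run.

\mn
\emph{The construction.}
A \emph{block} is a string of $k$ letters, with \emph{colors} $1,\ldots,k$ in
this order. Let $D_0$ be a concatenation of $k$ blocks, and for $i,t\in[k]$ let
$D_{i,t}$ be a concatenation of $M^i$ blocks, all letters being distinct.
\emph{Round} $0$ is $D_0$, and round $i$ is $D_{i,1}\cup\cdots\cup D_{i,k}$. Let
$C_s$ be the set of letters of color $s$ (the locks of mode $s$), and let
$r=|C_s|$ be the number of blocks.

There are also keys $a_1,\ldots,a_k$ and a \emph{tail} $z_1\cdots z_L$, where
$L=\max L_s$ for positive integers $L_1,\ldots,L_k$ to be chosen later. The
\emph{standard order} of all these letters, denoted $<$, is
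\[
D_0\ \ a_1D_{1,1}\cdots D_{1,k}\ \ \cdots\ \ a_kD_{k,1}\cdots D_{k,k}\ \
z_1\cdots z_L .
\]
We will often use the fact that, for $0\le i\le k$,
\begin{equation}\label{size}
\mbox{the keys and rounds $0,\ldots,i$ together have at most $3k^2M^i$ letters.}
\end{equation}

For $s\in[k]$, obtain $u_s$ from the standard order in three steps:
\begin{itemize}
\item[(i)] for each $i\in[k]$, move $D_{i,s}$ to just before $a_i$;
\item[(ii)] move $a_s$ to the front;
\item[(iii)] move the letters of $C_s$ to just after $z_{L_s}$, listing them in
the order they have in $u_{s+1}$.
\end{itemize}
(Here $u_{k+1}=u_1$. There is no circularity, since the order of $C_s$ in
$u_{s+1}$ is fixed by step (i).) Let $\A$ be the antimatroid generated by
$u_1,\ldots,u_k$. All keys are available from the start, so $\A$ is not a chain.

\mn
\emph{Heads.}
The \emph{head} of a basic word is its part before $z_1$; the set of possible
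heads does not depend on the $L_s$. A head has \emph{type} $(s,j)$ if it contains
all the keys, all block letters outside $C_s$, and exactly $j$ letters of $C_s$.
Every head has a type, since $z_1$ must be offered by some $u_s$.

Fix $s$ and call the keys other than $a_s$ \emph{foreign}. The \emph{deadline} of
a foreign key is the letter following it in $u_s$. Let $u_s^-$ be the head of
$u_s$ with the foreign keys deleted, and let $x_s$ be its first letter from the
second block of $D_0$. An \emph{$s$-regular} head is a word obtained by inserting
the foreign keys into $u_s^-$, each after $x_s$ and before its deadline. Any such
word is a head of type $(s,0)$. It is \emph{$s$-typical} if each foreign $a_i$ is
preceded by at least one letter of $D_{i,s}$.

Let $T_i\ge M^i$ be the number of letters of $u_s^-$ from $x_s$ up to, but not
including, the deadline of $a_i$. If we insert the foreign keys in increasing
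order of index, then $a_i$ goes immediately after one of these $T_i$ letters or
one of the keys already inserted. So the number of $s$-regular heads is
\begin{equation}\label{Ns}
N_s=\prod_{i\ne s}\bigl(T_i+|[i-1]\sm\{s\}|\bigr)\ \ge\ \prod_{i\ne s}M^i .
\end{equation}

\begin{lemma}\label{Ltwo}
For any letters $x<y$, there are at most two $s$ for which some basic word with
an $s$-typical head has $y$ before $x$.
\end{lemma}

\begin{proof}
Let $F_s=\{a_s\}\cup D_{1,s}\cup\cdots\cup D_{k,s}$. The sets $F_s$ are pairwise
disjoint, as are the sets $C_s$. So it is enough to show that $x$ precedes $y$ in
such a word whenever $x\notin C_s$ and $y\notin F_s$.

If $y\in C_s$, then $x$ is in the head and $y$ is not. The letters outside
$C_s\cup F_s$ appear in standard order, since each foreign $a_i$ has been moved
only across letters of $D_{i,s}$. Finally, a letter of $F_s\sm C_s$ precedes all
letters outside $F_s$ that follow it in the standard order.
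\end{proof}

It remains to choose the $L_s$ so that the head is almost always typical, with
$s$ nearly uniform. The main point is the following count.

\begin{lemma}\label{Lheads}
For each $s\in[k]$:

\nin
{\rm (a)} at most $3k^3N_s/M$ of the $s$-regular heads are not $s$-typical;

\nin
{\rm (b)} at most $16k^4N_s/M$ heads of type $(s,0)$ are not $s$-regular;

\nin
{\rm (c)} for $j\ge1$ there are at most $M^{8kj}N_s$ heads of type $(s,j)$.
\end{lemma}

\nin
(Part (c) is needed only to control the size of $\A$. To refute
Conjecture~\ref{CE} one could skip it and take the $L_s$ sufficiently large.)

\begin{proof}
(a) When $a_i$ is inserted as in \eqref{Ns} it has at least $M^i$ possible
places, and by \eqref{size} at most $3k^2M^{i-1}$ of these precede round $i$. Now
sum over $i$.

\mn
(b) In a head of type $(s,0)$, the letter of color $s$ in the first block is
never used. So $u_t$, for $t\ne s$, can contribute only $a_t$ and letters of the
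first block, and the latter only after $a_t$ is used.

Let $H$ be the set of $t\ne s$ for which $a_t$ precedes $x_s$, and $h=|H|$. If
$h=0$ the head is $s$-regular, so fix $H$ with $h\ge1$. The part of the head
before $x_s$ consists of $h+1$ keys and the $k-1$ letters of the first block not
of color $s$. Those of the latter whose colors are not in $H$ appear in standard
order. So this part is determined by the positions of $2h+1$ letters, and there
are at most $(2k)^{2h+1}\le(8k^3)^h$ possibilities for it.

The rest of the head is the portion of $u_s^-$ starting at $x_s$, with the other
foreign keys inserted before their deadlines. As in \eqref{Ns}, there are at most
$N_sM^{-h}$ possibilities for it. Summing over $H$ gives at most
\[
\bigl((1+8k^3/M)^k-1\bigr)N_s\le16k^4N_s/M .
\]

\mn
(c) Consider a head of type $(s,j)$. Call one of its block letters \emph{stray}
if it is not offered by $u_s$ when it is used. In particular, its $j$ letters
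from $C_s$ are stray. Call the $j$ blocks containing these letters \emph{open}.
We claim that
\begin{equation}\label{stray}
\mbox{there are at most $2kj$ strays, and those outside $C_s$ lie in the first
$3k^2Mj$ positions.}
\end{equation}

\nin
\emph{Proof of \eqref{stray}.}
A stray is offered by some $u_t$ with $t\ne s$, so all blocks before its own in
the head of $u_t$ are open. Its block is thus either open or the first nonopen
block of $u_t$. If $j\ge k$, this leaves at most $j+k\le2j$ blocks. If $j<k$,
then the first nonopen block lies in $D_0$ and is the same for all $t$, which
leaves at most $j+1\le2j$ blocks. This proves the first assertion.

Let $i$ be the last round containing a stray. If $i\ge1$ then all blocks of round
$i-1$ are open, so in any case $M^i\le Mj$. Letters of the head from later rounds
are offered by $u_s$, and so follow all letters of rounds $0,\ldots,i$ outside
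$C_s$. The second assertion now follows from \eqref{size}.

\medskip
The head is determined by the position of each key, the set of positions of the
strays, and for each such position an index $t$ for which $u_t$ offers the stray.
(Every other position receives the letter offered by $u_s$.) Since $a_i$ precedes
all rounds after the $i$th in every $u_t$, it does so in every basic word. So by
\eqref{size} and \eqref{Ns}, the number of choices for the keys is at most
\[
\prod_{i=1}^k3k^2M^i\le(3k^2)^kM^sN_s\le M^{2k}N_s .
\]
For the strays in $C_s$ there are at most $(3k^2M^k\cdot k)^j\le M^{2kj}$
choices. For the other strays, \eqref{stray} allows at most
\[
\sum_{l\le2kj}\binom{3k^2Mj}{l}k^l\le(3ek^2M/2)^{2kj}\le M^{4kj}.
\]
The product of the three bounds is at most $M^{8kj}N_s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tdim}]
For $R\sub C_s$, let $e_s(R)$ be the number of basic words of the antimatroid on
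$R$ generated by the restrictions of the $u_t$, $t\ne s$.

Suppose we have written a head of type $(s,j)$ and then $z_1$, and let $R$ be the
set of unused letters of $C_s$. Until $R$ is exhausted, each $u_t$ with $t\ne s$
offers its first unused letter of $R$. Meanwhile $u_s$ offers
$z_2,\ldots,z_{L_s}$ in turn, and after that agrees with $u_{s+1}$. The number of
ways to finish the word is therefore
\begin{equation}\label{finish}
e_s(R)\binom{L_s-1+r-j}{r-j}\ \le\
\left(\frac r{L_s}\right)^je_s(C_s)\binom{L_s-1+r}{r}.
\end{equation}
Here $e_s(R)\le e_s(C_s)$ because a word counted by $e_s(R)$, prefixed by the
letters of $C_s\sm R$ in their order in the head, is counted by $e_s(C_s)$. In
particular, the number of basic words with $s$-regular heads is
\[
W_s=B_s\binom{L_s-1+r}{r},\qquad\mbox{where }B_s=N_se_s(C_s).
\]
The number $B_s$ does not depend on $L_1,\ldots,L_k$, and
$1\le B_s\le k^{k+kr}\le k^{2kr}$ since at most $k$ letters are available at each
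step.

Set
\[
L_0=rM^{8k+1},\qquad W=\binom{L_0-1+r}{r}\max_sB_s,
\]
and let $L_s\ge L_0$ be least with $W_s\ge W$. Raising $L_s$ by one multiplies
$W_s$ by $1+r/L_s$, so
\begin{equation}\label{equal}
W\le W_s\le(1+1/M)W .
\end{equation}
Also $\binom{L_s-1+r}{r}\big/\binom{L_0-1+r}{r}\ge(L_s/(2L_0))^r$, so
$L_s\le2k^{2k}L_0$. Thus $\A$ has $M^{O(k)}$ elements.

By Lemma~\ref{Lheads}(c) and \eqref{finish}, at most $M^{-j}W_s$ basic words have
heads of type $(s,j)$, for each $j\ge1$. With parts (a) and (b) of the lemma,
this shows that the number of basic words whose heads are not typical for any $s$
is $O(k^4/M)\sum_sW_s$. There are at least $\sum_sW_s$ basic words in all, so
these words have total probability $O(k^4/M)$. By \eqref{equal}, for each $s$ the
head is $s$-typical with probability at most $(1+1/M)/k$. Lemma~\ref{Ltwo} now
gives
\[
\pr(y\prec x)\le2/k+O(k^4/M)\quad\mbox{for all $x<y$.}\qedhere
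\]
\end{proof}

\section{Antimatroids of Bounded Width}\label{SWidth}

Here we prove the upper bound in Theorem~\ref{Twidth}. For $w=2$ it is given by
the three-element poset with one relation, so fix $w\ge3$ and $\eps>0$, and set
\[
k=w-2,\qquad\gc=1/(w+2^{-k}),\qquad q_i=2^{-i}\gc\quad(i\in[k]).
\]
We will find an antimatroid of width at most $w$ with $0<\gd\le\gc+3\eps$.

The factor $2$ in Theorem~\ref{Tdim} arose because a pair could be inverted
either by postponing a lock or by advancing some other letter. We now use many
locks, each rarely postponed, which makes the first cause negligible. Two further
changes take us below $1/w$. Some modes need no key, and some let a key fall in a
string that is read forward and backward equally often.

\mn
\emph{The construction.}
A \emph{mode} is a vector $(c;o_1,\ldots,o_k)$ with \emph{class}
$c\in\{0,\ldots,k\}$ and \emph{options} $o_i\in([w]\sm\{i\})\cup\{+,-\}$. We use
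the following distribution on modes. For $s\in[k]$, the class is $s$ with
probability $\gc-q_s$, and then $o_s=+$ and $o_i=s$ for $i\ne s$. The remaining
probability is $3\gc$ and goes to class $0$. Given $c=0$ the options are
independent, with
\[
\pr(c=0,\ o_i=t)=
\begin{cases}
q_t&\mbox{if $t\in[i-1]$,}\\
q_i&\mbox{if $t\in\{+,-\}$,}\\
\gc&\mbox{if $t\in\{w-1,w\}$.}
\end{cases}
\]
(These numbers sum to $3\gc$ because $q_1+\cdots+q_{i-1}+2q_i=\gc$.) Notice that
\begin{equation}\label{opt}
\pr(o_i=t)\le\gc\ \mbox{ for all $t\in[w]$,}
\end{equation}
and that for modes of positive probability,
\begin{equation}\label{own}
\mbox{if $o_i=t$ with $i<t\le k$, then $c=t$.}
\end{equation}

Choose a finite set of \emph{active locks}. Give each active lock $\ell$ a mode
and a weight $\mu_\ell\in(0,\eps]$, in such a way that the total weight of the
locks with any given mode is the probability of that mode. The class of a lock is
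that of its mode. If this is $s\ne0$, then $a_s$ is the lock's \emph{own} key,
where $a_1,\ldots,a_k$ are new letters. Add three \emph{inactive} locks of class
$0$. Order the locks so that classes $1,\ldots,k$ come first, then the inactive
locks, then the active locks of class $0$, and let $b$ be the first inactive
lock.

For a large integer $M$, and for $i\in[k]$ and $t\in[w]$, take disjoint strings
$Y_i$ and $D_{i,t}$ of lengths $M^{2i-1}$ and $M^{2i}$. Their letters are the
\emph{fillers} of round $i$. Let $U$ be the set of locks, keys and fillers. There
is again a tail $z_1\cdots z_L$, with $L=\max L_\ell$ for integers $L_\ell$
($\ell$ active) to be chosen. The standard order $<$ lists the locks, then
\begin{equation}\label{round}
Y_i\,a_i\,D_{i,1}\cdots D_{i,w}
\end{equation}
for $i=1,\ldots,k$, and then the tail.

For an active lock $\ell$ with options $o_1,\ldots,o_k$, let $u_\ell$ be the
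concatenation of the strings \eqref{round}, modified as follows. If
$o_i=t\in[w]$, move $D_{i,t}$ to just before $a_i$. If $o_i=-$, reverse $Y_i$. If
$o_i=+$, change nothing. Define $\A$ by the following rules.
\begin{itemize}
\item[(R1)] Keys are always available.
\item[(R2)] A lock $y$ is available if all earlier locks are used, or if exactly
one earlier lock $x$ is unused and $y$ \emph{may pass} $x$. A lock of class
$s\ne0$ may be passed once $a_s$ is used. A lock of class $0$ may always be
passed, except that $b$ may be passed only by its immediate successor.
\item[(R3)] A filler $y$ is available if there is an active lock $\ell$ for which
the following are used: all locks other than $\ell$, the own key of $\ell$ (if it
has one), and all letters before $y$ in $u_\ell$.
\item[(R4)] The letter $z_h$ is available if $z_1,\ldots,z_{h-1}$ are used and,
for some active $\ell$ with $L_\ell\ge h$, all of $U-\ell$ is used.
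\end{itemize}
Each of these conditions is preserved when more letters are used. For active
$\ell$ the set $U-\ell$ is feasible: take the keys, then the other locks in
order, then the fillers as in $u_\ell$. It follows that $\A$ is an antimatroid,
and it is clearly not a chain.

\begin{lemma}\label{Lwidth}
$w(\A)\le w$.
\end{lemma}

\begin{proof}
Let $S$ be feasible. If two or more locks are unused, then only keys and the
first two unused locks can be available. If exactly one lock is unused, then the
available letters are that lock, some keys, and at most one filler or tail
letter. In either case $|\Gamma(S)|\le k+2=w$.

So assume all locks are used. If all fillers are used as well, then
$|\Gamma(S)|\le k+1$. Otherwise let $i$ be the first round with an unused filler,
so that only keys and fillers of round $i$ can be available. If $Y_i\not\sub S$,
then the only fillers that can be available are the first and last unused letters
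of $Y_i$, and we are done.

Suppose then that $Y_i\sub S$, which implies $a_1,\ldots,a_{i-1}\in S$. We label
the available letters with distinct members of $[w]$. An available key $a_t$ gets
label $t$. An available filler is of at least one of the following two kinds.

First, it may be the first unused letter of $D_{i,t}$, made available by a lock
with $o_i=t$. We give it label $t$. Here $t\ne i$, and if $t\le k$ then
$a_t\in S$ (for $t>i$ this follows from \eqref{own} and (R3)).

Second, it may be the first unused letter of $D_{i,1}\cdots D_{i,w}$, with
$a_i\in S$. If it has no label yet, we give it label $i$. No label is used twice.
\end{proof}

\nin
\emph{Choice of the tail.}
For active $\ell$, let $e_\ell$ be the number of orderings of $U-\ell$ allowed by
the rules, and set $L_\ell=\lceil\Lambda\mu_\ell/e_\ell\rceil$. The head of a
basic word (its part before $z_1$) is an ordering either of $U$, or of $U-\ell$
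for an active $\ell$. In the latter case we say that $\ell$ is \emph{postponed}.

A postponed $\ell$ comes immediately after one of $z_1,\ldots,z_{L_\ell}$, so
exactly $e_\ell L_\ell$ basic words postpone $\ell$. The number that postpone
nothing does not depend on $\Lambda$. So if $\Lambda$ is large enough (given
$M$), the uniform basic word is within total variation distance $\eps$ of the
outcome of the following experiment: choose $\ell$ with probability $\mu_\ell$,
and then choose a uniform basic word postponing $\ell$. Theorem~\ref{Twidth} thus
follows from the next lemma.

\begin{lemma}\label{Linv}
If $M$ is large enough, then in this experiment $\pr(y\prec x)\le\gc+2\eps$ for
all $x<y$.
\end{lemma}

\begin{proof}
Asymptotics are as $M\to\infty$, and are uniform in $x$, $y$ and $\Lambda$. The
mode $(c;o_1,\ldots,o_k)$ of the postponed lock $\ell$ has the distribution
specified above. Keys other than the own key of $\ell$ are called foreign.

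We first describe the head for a given $\ell$. Since $\ell$ is unused, (R3) can
be invoked only with $\ell$. Hence the part before the first filler, which we
call the \emph{opening}, consists of the other locks, the own key (if any), and a
set $H$ of foreign keys. The rest of the head consists of the fillers, ordered as
in $u_\ell$, with each remaining key inserted somewhere after the first filler
and before the letter that follows it in $u_\ell$.

As in \eqref{Ns}, the number of ways to make these insertions depends only on
$H$, and has the form $\prod(T_i+O(1))$. Here the product is over foreign
$a_i\notin H$, and $T_i\ge M$ is the number of fillers before $a_i$ in $u_\ell$.
There are $O(1)$ openings, and some have $H=\emptyset$. So
\begin{equation}\label{opening}
\mbox{$H=\emptyset$ with probability $1-o(1)$, and all openings with
$H=\emptyset$ are equally likely.}
\end{equation}
Let $G_i$ be the string just before $a_i$ in $u_\ell$; this is $D_{i,t}$ if
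$o_i=t\in[w]$, and $Y_i$ or its reverse otherwise. Since $|G_i|=(1-o(1))T_i$, the
same count shows that for foreign $a_i$, up to an error $o(1)$ in total
variation,
\begin{equation}\label{falls}
\mbox{the last filler preceding $a_i$ is uniformly distributed on $G_i$.}
\end{equation}

Let $\mathcal E$ be the event that $\ell\ne x$, that $H=\emptyset$, and that for
each foreign $a_i$ the last filler preceding $a_i$ lies in $G_i$. Then
$\pr(\mathcal E)\ge1-\eps-o(1)$, and it is enough to show
\begin{equation}\label{goal}
\pr(\mathcal E,\ y\prec x)\le\gc+o(1).
\end{equation}

\nin
\emph{Proof of \eqref{goal}.}
Suppose $\mathcal E$ holds and $y\prec x$. Then $y$ is not in the tail, since
$x\ne\ell$. If $y\in Y_i$, we must have $o_i=-$, which has probability $q_i$. If
$y\in D_{i,t}$, we must have $o_i=t$, and \eqref{opt} applies.

Next let $y=a_i$. Then either $c=i$, which has probability $\gc-q_i$, or else
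$c=0$, $o_i\in\{+,-\}$ and $x\in Y_i$. If $x$ is the $h$th letter of $Y_i$, then
by \eqref{falls} the second possibility contributes at most
\[
q_i\,\frac h{|Y_i|}+q_i\left(1-\frac h{|Y_i|}\right)+o(1)=q_i+o(1),
\]
and again we have \eqref{goal}.

Finally let $y$ be a lock. Then $x$ is also a lock, and $y$ passes $x$ during the
opening. If $x$ has class $s\ne0$, then $a_s$ is in the opening. So $c=s$, which
has probability less than $\gc$.

Suppose $x$ has class $0$. When $y$ is used, $x$ is the only unused earlier lock,
so $y<\ell$ and therefore $c=0$. Since $\pr(c=0)=3\gc$, it is enough by
\eqref{opening} to show that, for each active $\ell>y$, at most a third of the
openings without keys have $y$ before $x$.

Such an opening starts with the locks of nonzero class, in order, and ends with
the locks after $\ell$, in order. In between come the locks of class $0$ before
$\ell$. We name these $1,\ldots,m$, so that $b=1$ and $m\ge3$. At each step
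either of the two smallest unused ones may be taken, except that only $2$ may
pass $1$. Thus $2^{m-2}$ orderings begin with $1$, and $2^{m-3}$ begin with $2,1$,
for a total of $3\cdot2^{m-3}$.

If $y$ precedes $x$, then so does $x+1$. For $x=1$ this happens in $2^{m-3}$
orderings. For $x\ge2$, the ordering must begin with an ordering of $[x-1]$
followed by $x+1$, which allows at most $2^{x-2}\cdot2^{m-x-1}=2^{m-3}$
possibilities. This proves \eqref{goal}, and with it Lemma~\ref{Linv} and
Theorem~\ref{Twidth}.
\end{proof}

\nin
\emph{Remark.}
Given that $\ell$ is postponed, its position is uniform on an interval of length
$L_\ell$. So the variance of this position tends to infinity with $\Lambda$, as
was claimed in the introduction.

\end{document}
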